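\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}

\title[Reduced GW invariants by twisting]{Reduced Gromov--Witten invariants by twisting the obstruction bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

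\begin{document}

\begin{abstract}
We give a short proof of Xu's theorem that closed symplectic manifolds have deformation invariant reduced Gromov--Witten classes in all genera. Our class is the Euler class of one vector bundle, obtained from an ordinary global Kuranishi chart by a blowup and a twist along $g$ divisors. No smoothing, Whitney stratification, multisection or Kuranishi atlas is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stable map which is constant on a subcurve of positive genus is obstructed. Such maps contribute to Gromov--Witten invariants even when no smooth curve lies near them, and reduced invariants are meant to discard these contributions. Zinger defined them in genus one \cite{Z2}. Xu \cite{Xu} recently defined them in all genera, by counting the zeroes with smooth domain of a special kind of perturbation on a stratified Kuranishi atlas.

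In this paper we change the obstruction bundle instead of restricting its sections. The count of smooth curves then becomes an ordinary Euler class.

\subsection{Main result}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2m$ and let $J$ be an $\omega$-tame almost complex structure. We regard $\Mbar_{g,n}$ as a point when $2g-2+n\le0$. A \emph{ghost subcurve} of a stable map is a union of components on which the map is constant.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{Xu}}]\label{main}
For all $A\in H_2(X;\mathbb Z)$ and $g,n\ge0$, Definition \ref{def-red} gives a class
\[
[\Mbar_{g,n}(X,J,A)]^{\rm red}\in H_*(\Mbar_{g,n}\times X^n;\Q)
\]
of the virtual dimension, with the following properties.
\begin{enumerate}
\item It is independent of $J$ and of all auxiliary choices, and it is unchanged by deformations of $\omega$.
\item It equals the Gromov--Witten virtual class if $g=0$, and more generally if no map in the moduli space has a ghost subcurve of positive genus.
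\item It counts the zeroes with smooth domain of perturbations which do not act on the obstruction spaces of ghost subcurves, in the sense of Proposition \ref{stratum}.
\end{enumerate}
\end{thm}

The ordinary virtual class also satisfies (1) and (2). What makes the class of \cite{Xu} a reduced class is the way it is defined, and (3) is the corresponding property of ours. As a further check we prove that, for integrable $J$, ghosts of any positive genus attached to an embedded sphere contribute zero (Proposition \ref{spheres}). Their contribution to the ordinary class is in general nonzero \cite{P}.

The idea is easiest to see for one ghost $S$, attached at one node with smoothing parameter $t$. Near $D=\{t=0\}$ write the obstruction bundle as $E'\oplus Q$, where $Q\cong H^1(S,\mc O_S)\otimes TX$. Following Xu, one allows only perturbations of the form $(\sigma',t\sigma'')$. Their zeroes with $t\ne0$ are those of $(\sigma',\sigma'')$, which is an \emph{arbitrary} section of $E'\oplus Q(-D)$. So we take the Euler class of this bundle.

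Two facts extend this to all stable maps. First, once the monomials in the smoothing parameters are ordered by a blowup, all ghosts are accounted for by divisors $D_1,\dots,D_g$. Each point of $D_j$ has a distinguished ghost subcurve of genus $j$, and these subcurves are nested. Second, we never have to divide the Kuranishi section by $t$, which would require sharp gluing estimates. We multiply its $Q$-component by $\bar t$ instead, and an elementary energy estimate shows that this creates no new zeroes.

The principle that a complex vanishing condition can replace the sharp compactness theorems of \cite{Z1,DW,ES1} is Xu's. It builds on Fukaya--Ono \cite{FO}, Parker \cite{Par} and Bai--Xu \cite{BX}. Perturbations vanishing on ghosts were used earlier by Zinger \cite{Z2} and Ekholm--Shende \cite{ES2}. Blowing up in order to isolate the main component is the method of Vakil--Zinger \cite{VZ} and Hu--Li \cite{HL}, and of Cobos Rabano--Mann--Manolache--Picciotto \cite{CMMP} in all genera for certain algebraic targets. Our ordering of monomials is adapted from the radial alignments of Ranganathan--Santos-Parker--Wise \cite{RSW}. The twist is a topological version of an elementary modification, as in residual intersection theory \cite[\S9.2]{F}. Abouzaid--Bai \cite{AB} used blowups in place of normally complex perturbations to treat orbifold isotropy.

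\begin{rem}
The one substantial input is the global Kuranishi chart for \emph{ordinary} Gromov--Witten theory, due to Abouzaid--McLean--Smith \cite{AMS1,AMS2} and Hirschi--Swaminathan \cite{HS}. We use the chart of \cite{HS} unmodified. In particular its obstruction bundle need not split according to the components of the curve, which is the requirement that leads to an atlas in \cite{Xu}. We use no result of \cite{Xu}. We do not prove that our class coincides with the one constructed there, or with Zinger's in genus one.
\end{rem}

\subsection{Outline}

Section \ref{sec2} describes the twist. Section \ref{sec3} recalls global charts and proves the energy estimate. Section \ref{sec4} constructs the blowup and the divisors. Section \ref{sec5} proves Theorem \ref{main}. Its last subsection contains the vanishing result, which is not used in the proof of the theorem.

\section{Topological Setup}\label{sec2}

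Let $G$ be a compact connected Lie group with oriented Lie algebra. Bundles, sections and metrics are continuous. They are also $G$-equivariant, except in Lemma \ref{extend} and in local constructions. For a locally compact space $Z$, we write $H_k(Z)$ for the dual of the compactly supported \v Cech cohomology $H^k_c(Z;\Q)$.

\subsection{Euler classes}

\begin{defn}
A \textbf{pseudomanifold} is a locally compact metrizable $G$-space $Y$ with finite stabilizers, together with an invariant dense open subset $Y^\circ$ which is an oriented topological manifold. We require $Y\setminus Y^\circ$ to have a finite filtration by closed invariant subsets whose successive differences are manifolds of dimension at most $\dim Y^\circ-2$.
\end{defn}

Put $N=\dim Y^\circ-\dim G$. Then $Y^\circ/G$ is an oriented rational homology manifold of dimension $N$, and $H_c^k((Y\setminus Y^\circ)/G;\Q)=0$ for $k>N-2$. By the long exact sequence, restriction is an isomorphism
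\begin{equation}\label{restrict}
H_N(Y/G)\cong H_N(Y^\circ/G).
\end{equation}
This defines a fundamental class $[Y/G]$. For a section $\sigma$ of an oriented bundle $F\to Y$ with Thom class $\mathrm{Th}_F$, set
\[
[F,\sigma]:=\sigma^*\mathrm{Th}_F\cap[Y/G]\in H_{N-\operatorname{rk}F}(\sigma^{-1}(0)/G).
\]
This class depends only on a neighborhood of $\sigma^{-1}(0)$. If $(F,\sigma)$ varies in a homotopy whose zeroes stay in a compact invariant set $Z$, its image in $H_*(Z/G)$ is constant.

\begin{lemma}\label{euler}
\begin{enumerate}
\item Let $p:Y'\to Y$ be a proper equivariant map of pseudomanifolds which restricts to an oriented homeomorphism $Y'^\circ=p^{-1}(Y^\circ)\to Y^\circ$. Then $p_*[p^*F,p^*\sigma]=[F,\sigma]$.
\item Let $\sigma_1$ be a section of $F_1\to Y$ which is topologically transverse to zero over $Y^\circ$. Suppose $Y'=\sigma_1^{-1}(0)$ is a pseudomanifold with $Y'^\circ=Y'\cap Y^\circ$, and give it the induced orientation. Then $[F\oplus F_1,(\sigma,\sigma_1)]=[F|_{Y'},\sigma|_{Y'}]$.
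\end{enumerate}
\end{lemma}

\begin{proof}
The identities $p_*[Y'/G]=[Y/G]$ in (1) and $[F_1,\sigma_1]=[Y'/G]$ in (2) hold over $Y^\circ$, hence everywhere by \eqref{restrict}. Now apply the projection formula and the multiplicativity of Thom classes, respectively.
\end{proof}

\subsection{Twisting a bundle along divisors}\label{twist}

A \textbf{divisor} $D$ on $Y$ is an invariant sheaf of ideals of continuous complex functions, locally generated by one function which has no zero in $Y^\circ$. We also write $D$ for its zero set.

\begin{defn}
Let $W\to Y$ be a complex vector bundle and let $M\subset Y$ be compact and invariant. A \textbf{flag} in $W$ along $M$ consists of divisors $D_1,\dots,D_g$ and complex subbundles $K_j\subset W|_{M\cap D_j}$ of corank $mj$, such that $K_j\subset K_i$ over $M\cap D_i\cap D_j$ whenever $i<j$.

An \textbf{adapted pair} $(h,\Theta)$ consists of a Hermitian metric on $W$ and a self-adjoint endomorphism of $W$ with the following property. Over $M\cap D_j$, the map $\Theta$ preserves $K_j$, and its eigenvalues on $K_j$ are strictly smaller than its eigenvalues on $K_j^\perp$.
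\end{defn}

\begin{lemma}\label{extend}
Let $M_1,\dots,M_l\subset M$ be closed, and let $N_j$ be an affine subbundle over $M_j$ of a vector bundle on $Y$. If $N_j\subset N_i$ over $M_i\cap M_j$ for $i<j$, then the bundle has a section which lies in $N_j$ over $M_j$ for all $j$.
\end{lemma}

\begin{proof}
Suppose the section is defined over $M_{j+1}\cup\dots\cup M_l$. Where this set meets $M_j$ the section lies in $N_j$, so by Tietze's theorem it extends to a section of $N_j$ over $M_j$. After this downward induction, extend it to $Y$.
\end{proof}

\begin{lemma}\label{adapted}
Adapted pairs exist, and any two are joined by a path of adapted pairs.
\end{lemma}

\begin{proof}
Fix any $h$. The condition on $\Theta$ is convex, so by a partition of unity and averaging over $G$ it suffices to find $\Theta$ near a point $y\in M$. Near $y$ only the divisors through $y$ matter. Choose a basis of $W_y$ such that each $K_j(y)$ is spanned by an initial segment. Use Lemma \ref{extend}, with $M_l=\{y\}$, to extend each basis vector to a section which lies in $K_j$ over $M\cap D_j$ whenever it does so at $y$. Apply the Gram--Schmidt process near $y$ and take $\Theta=\operatorname{diag}(1,2,3,\dots)$ in the resulting frame.

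The same argument on $Y\times[0,1]$ gives a path of adapted pairs over any path of metrics. By convexity its ends can be joined to any prescribed ones.
\end{proof}

Fix an adapted pair. Consider the open set where the $mj$ largest eigenvalues of $\Theta$ are strictly larger than the others, and let $P_j$ be the spectral projection onto these eigenvalues. This set contains $M\cap D_j$. After shrinking $Y$ to a neighborhood of $M$, it contains $D_j$. The $P_j$ commute, their images increase with $j$, and $\ker P_j=K_j$ over $M\cap D_j$.

Near a point $y\in Y$ choose local generators $f_j$ of the divisors and put
\begin{equation}\label{Phi}
\Phi_y=\prod_{j\,:\,y\in D_j}(1-P_j+f_jP_j)\in\operatorname{End}(W).
\end{equation}
This map is invertible over the dense set $Y^\circ$, so $\Phi_y\cdot C^0(W)$ is a locally free subsheaf of the sheaf $C^0(W)$ of sections. The $j$-th factor is multiplicative in $f_j$ and is invertible where $f_j\ne0$. Hence these subsheaves do not depend on the generators, and they agree on overlaps. They define the \textbf{twisted bundle} $\wt W$ and a map
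\[
\varphi:\wt W\to W
\]
which is given locally by \eqref{Phi}. Both are equivariant. The map $\varphi$ is an isomorphism off the divisors, and
\begin{equation}\label{image}
\im\varphi_y=\ker P_j(y)\qquad\text{if $j$ is the largest index with }y\in D_j.
\end{equation}

\section{Global Kuranishi Charts and Ghost Obstructions}\label{sec3}

Write $\mf M=\Mbar_{g,n}(X,J,A)$. We assume $\omega(A)>0$ until Definition \ref{def-red}. A smooth function on a nodal curve means a continuous function which is smooth on the normalization. Differential forms live on the normalization.

\subsection{Review of global charts}

\begin{defn}\label{chart}
A \textbf{chart} for $\mf M$ consists of the following $G$-equivariant data.
\begin{enumerate}
\item A complex manifold $B$ with a holomorphic family $\mc C\to B$ of connected $n$-pointed nodal curves of genus $g$. Near a node $\nu$ of a fibre the family is $\{xz=t_\nu\}$. The smoothing parameters $t_\nu$ of that fibre, which are unique up to units, are part of a coordinate system on $B$.
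\item An oriented topological manifold $T$ with finite stabilizers and a topological submersion $T\to B$, that is, a map which is locally a projection with Euclidean fibre.
\item A continuous invariant map $u:T\times_B\mc C\to X$, whose restriction $u_x:C_x\to X$ to the fibre over each $x\in T$ is smooth of class $A$.
\item A complex bundle $W\to T$, an oriented real bundle $V\to T$, and a section $s=(w,s_V)$ of $E=W\oplus V$.
\item A continuous complex linear bundle map $\lambda:W\to\Lambda^{0,1}T^*\mc C\otimes u^*TX$ over $T\times_B\mc C$, smooth on each $C_x$, such that $\dbar_Ju_x=\lambda(w(x))|_{C_x}$.
\end{enumerate}
We require that $x\mapsto u_x$ induces a homeomorphism $s^{-1}(0)/G\cong\mf M$. We also require that for $x\in s^{-1}(0)$, the space $\lambda(W_x)$ and the image of the linearized Cauchy--Riemann operator together span $\Omega^{0,1}(C_x,u_x^*TX)$.
\end{defn}

Stabilization and evaluation give a map $\ev:T/G\to\Mbar_{g,n}\times X^n$. The Gromov--Witten virtual class is $\ev_*[E,s]$.

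\begin{thm}[{Hirschi--Swaminathan \cite[Construction 3.13, Theorem 3.17 and \S6]{HS}}]\label{HS}
There is a nonempty class of charts for $\mf M$, whose construction uses $\omega$ only through the fact that it tames $J$, with the following properties.
\begin{enumerate}
\item For any two of them, indexed by $0$ and $1$, there is a doubly thickened chart with group $G_0\times G_1$. Its base submerses onto $B_0$ and $B_1$, compatibly with the families of curves. It has $W=W_0\oplus W_1$ and $V=V_0\oplus V_1$, hence $E=E_0\oplus E_1$ and $s=(s_0,s_1)$. Near $s^{-1}(0)$, the section $s_1$ is topologically transverse to zero, $G_1$ acts freely on $s_1^{-1}(0)$, and the quotient with the data $u,E_0,s_0,\lambda|_{W_0}$ is the oriented chart indexed by $0$. The same holds with the indices exchanged.
\item For a path $J_t$ of $\omega$-tame structures there is a family of such charts. That is, there are data as in Definition \ref{chart} with $T\to B\times[0,1]$ a topological submersion and $s^{-1}(0)$ compact, which restrict over $t$ to a chart for $J_t$.
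\end{enumerate}
\end{thm}

In \cite{HS}, $B$ is a space of curves $\iota:C\to\mathbb P^N$, the section $w$ is called $\eta$, and $\lambda(\eta)=-\langle\eta\rangle\circ d\iota$. The summand $V$ contains the equations which constrain $\iota$. We will shrink $T$ to an invariant neighborhood of $s^{-1}(0)$ without further comment.

\subsection{The obstruction space of a ghost}

The $\omega$-areas of components add up when nodes are smoothed. We may therefore assume that all components of all $C_x$ have nonnegative area. Call a component \textbf{ghost} if its area is zero and \textbf{effective} otherwise. Near $s^{-1}(0)$ this does not depend on the taming form.

A \textbf{subcurve} is a nonempty union $S$ of components, not necessarily connected. Its \textbf{genus} $g(S)=\dim H^1(S,\mc O_S)$ is the sum of the genera of the normalized components and the first Betti number of the dual graph. The genus is monotone under inclusion, and is unchanged by smoothing nodes of $S$.

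Let $x\in s^{-1}(0)$ and let $S\subset C_x$ be a ghost subcurve. Then $u_x$ is locally constant on $S$, and the linearized operator restricts to the usual $\dbar$ there. By the last requirement of Definition \ref{chart}, the map
\[
W_x\to H^1(S,u_x^*TX),\qquad e\mapsto[\lambda(e)|_S]
\]
is onto. Its kernel $K(x,S)$ thus has codimension $m\,g(S)$. For ghost subcurves $S\subset S'$ we get
\begin{equation}\label{nested}
K(x,S')\subset K(x,S),\quad\text{with equality if }g(S)=g(S').
\end{equation}
If $S$ is connected, Serre duality says that $e\in K(x,S)$ if and only if $\int_S\alpha\wedge\lambda(e)=0$ for all sections $\alpha$ of the dualizing sheaf $\omega_S$.

\subsection{An energy estimate}

The next lemma is a variant of the usual isoperimetric argument on long cylinders \cite[\S4.7]{MS}. Let $S$ be a compact nodal curve containing disjoint necks $\{xz=t,\ |x|,|z|<1\}$, where $t=0$ is allowed. Put $r=\max(|x|,|z|)$ on the necks and $r=1$ elsewhere. For $1$-forms we use the conformally invariant norm $\|\eta\|^2=\int_Sr^{-1/2}|\eta|^2$.

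\begin{lemma}\label{energy}
Every smooth $\xi:S\to\C^m$ satisfies $\|d\xi\|\le2\|\dbar\xi\|$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be the standard symplectic form. We have $|d\xi|^2=2|\dbar\xi|^2+2\xi^*\omega_0$ as densities, and $\int_S\xi^*\omega_0=0$. For $a<1$, the set $\{r<a\}$ is bounded by circles with angular coordinate $\theta$. Stokes' theorem and Wirtinger's inequality give $\int_{r<a}\xi^*\omega_0\le\frac12\int_{r=a}|\partial_\theta\xi|^2d\theta$. Since $r^{-1/2}=1+\frac12\int_r^1a^{-3/2}da$, we obtain
\[
\int_Sr^{-1/2}\xi^*\omega_0=\frac12\int_0^1a^{-3/2}\Big(\int_{r<a}\xi^*\omega_0\Big)da
\le\frac14\int_0^1a^{-1/2}\int_{r=a}|\partial_\theta\xi|^2\,d\theta\,\frac{da}{a}\le\frac14\|d\xi\|^2.
\]
Hence $\|d\xi\|^2\le2\|\dbar\xi\|^2+\frac12\|d\xi\|^2$, and all terms are finite.
\end{proof}

\begin{lemma}\label{limit}
Let $x_k\to x\in s^{-1}(0)$ in $T$, and let $e_k\in W_{x_k}$ converge to $e\in W_x$. Let $S\subset C_x$ be a ghost subcurve such that no node joining $S$ to the rest of $C_x$ is smoothed in $C_{x_k}$. Write $S_k\subset C_{x_k}$ for the corresponding subcurve. Suppose that one of the following holds for all $k$:
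\begin{enumerate}
\item $x_k\in s^{-1}(0)$ and $e_k\in K(x_k,S_k)$;
\item $w(x_k)\neq0$ and $e_k$ is a positive multiple of $w(x_k)$.
\end{enumerate}
Then $e\in K(x,S)$.
\end{lemma}

\begin{proof}
We may assume that $S$ is connected. Choose coordinates on $X$ around the point $u_x(S)$, with values in $\C^m$, in which $J=i$ at that point. The maps $u_k=u_{x_k}|_{S_k}$ converge uniformly to this point. Put $\eta_k=\lambda(e_k)|_{S_k}$. In both cases there is a smooth $\xi_k:S_k\to\C^m$ with
\begin{equation}\label{xi}
\tfrac12\big(d\xi_k+J(u_k)\circ d\xi_k\circ j_{S_k}\big)=\eta_k.
\end{equation}
In case (1) this is the definition of $K(x_k,S_k)$. In case (2) take the appropriate multiple of $u_k$.

The curves $S_k$ and $S$ are fibres of one family of nodal curves. Fix necks in this family around the nodes of $S$. Any $\alpha\in H^0(\omega_S)$ extends to a local section of the Hodge bundle, which gives $\alpha_k\in H^0(\omega_{S_k})$. In the cylindrical metric on the necks we have $|\alpha_k|\le C$. We also have $|\eta_k|\le Cr$ there, because $\eta_k$ is the restriction of a bounded form on $\mc C$. Away from the nodes both sequences converge uniformly. Therefore $\|\eta_k\|$ and $\int r^{1/2}|\alpha_k|^2$ are bounded, and
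\begin{equation}\label{pairing}
\int_{S_k}\alpha_k\wedge\eta_k\longrightarrow\int_S\alpha\wedge\lambda(e).
\end{equation}

By \eqref{xi} and Lemma \ref{energy}, $\|\dbar\xi_k-\eta_k\|\le\epsilon_k\|d\xi_k\|\le2\epsilon_k\|\dbar\xi_k\|$ with $\epsilon_k\to0$. So $\|\dbar\xi_k\|$ is bounded and $\|\dbar\xi_k-\eta_k\|\to0$. Finally $\int\alpha_k\wedge\dbar\xi_k=0$. By the Cauchy--Schwarz inequality, the limit in \eqref{pairing} is zero.
\end{proof}

\section{The Blowup and Its Divisors}\label{sec4}

\subsection{Ordering the monomials}

Let $B^\circ\subset B$ and $T^\circ\subset T$ be the loci of smooth curves. For a set $\gamma$ of nodes of a fibre put $t_\gamma=\prod_{\nu\in\gamma}t_\nu$, with $t_\emptyset=1$. These functions are defined on an open set $U\subset B$. Let $\wt U$ be the closure of the graph of
\[
\big([t_\gamma:t_{\gamma'}]\big)_{\gamma,\gamma'}:U\cap B^\circ\to\prod_{\gamma,\gamma'}\mathbb P^1
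\]
in $U\times\prod\mathbb P^1$. Multiplying the $t_\nu$ by units, or omitting those which vanish nowhere, changes $\wt U$ by a unique isomorphism over $U$. So the $\wt U$ glue to a reduced complex space $\wt B$, proper over $B$, and the action of $G$ lifts to $\wt B$. The construction commutes with pullback along holomorphic submersions. Define
\[
p:\wt T=T\times_B\wt B\to T,\qquad\wt M=p^{-1}(s^{-1}(0)).
\]
The map $p$ is proper and is a homeomorphism over $T^\circ$, and $\wt M$ is compact. We omit $p$ from the notation for pullbacks.

The analytic set $\wt B\setminus B^\circ$ is nowhere dense and is filtered by its iterated singular loci. Locally $\wt T$ is the product of $\wt B$ with a Euclidean space. Hence $\wt T$ is a pseudomanifold with $\wt T^\circ=T^\circ$.

At a point $y\in\wt T$, one of $t_\gamma/t_{\gamma'}$ and $t_{\gamma'}/t_\gamma$ extends continuously. So \emph{the germs at $y$ of the monomials $t_\gamma$ are totally ordered by divisibility, up to units}. In particular the gcd and the lcm of any nonempty set of them are members of that set.

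\subsection{The divisors}

Let $y\in\wt T$. The curve $C_y$ has an effective component, since $\omega(A)>0$. For a subcurve $S\subset C_y$ define the germ
\[
\tau_S=\gcd\{t_\gamma\mid\gamma\text{ is a simple path in the dual graph from $S$ to an effective component}\}.
\]
Paths of length zero are allowed. Thus $\tau_S(y)=0$ exactly when $S$ is a ghost, and $\tau_S$ is the gcd of the $\tau_v$ over the components $v$ of $S$. Think of $\tau_S$ as the distance from $S$ to the effective part. For $1\le j\le g$ put
\begin{equation}\label{rho}
\rho_j=\lcm\{\tau_S\mid g(S)\ge j\},\qquad\rho_{g+1}=1,\qquad f_j=\rho_j/\rho_{j+1}.
\end{equation}
The germ $f_j$ is continuous because $\rho_{j+1}$ divides $\rho_j$.

\begin{lemma}\label{divisors}
The germs $f_j$ define divisors $D_1,\dots,D_g$ on $\wt T$. For $y\in D_j$, the union $S_j(y)$ of the components $v$ with $\rho_j\mid\tau_v$ is a ghost subcurve of genus exactly $j$. If $y\in D_i\cap D_j$ and $i<j$, then $S_i(y)\subset S_j(y)$.
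\end{lemma}

\begin{proof}
For $y'$ near $y$, the dual graph of $C_{y'}$ is obtained from that of $C_y$ by a map $c$ which contracts the edges with $t_\nu(y')\ne0$. A vertex is effective if and only if one of its preimages is. Paths project under $c$, and they lift after inserting contracted edges, whose parameters are units at $y'$. Hence
\begin{equation}\label{contract}
\tau_S=\tau_{c(S)}\quad\text{as germs at $y'$, up to a unit.}
\end{equation}
Moreover $g(c^{-1}(S'))=g(S')$ for every subcurve $S'\subset C_{y'}$, and therefore $g(c(S))\ge g(S)$. So the sets in \eqref{rho} formed at $y$ and at $y'$ consist of the same germs at $y'$, up to units. Thus the $f_j$ generate sheaves of ideals. These are invariant because the construction is canonical.

Let $y\in D_j$. Choose $S$ with $g(S)\ge j$ and $\tau_S=\rho_j$. Then $S\subset S_j(y)$, so $g(S_j(y))\ge j$. If the genus were larger than $j$, then $\rho_j\mid\tau_{S_j(y)}\mid\rho_{j+1}$, which contradicts $f_j(y)=0$. The subcurve is a ghost because $\rho_j(y)=0$. The last assertion follows from $\rho_j\mid\rho_i$.
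\end{proof}

\begin{prop}\label{flag}
The spaces $K_j(y)=K(y,S_j(y))$, for $y\in\wt M\cap D_j$, form a flag in $W$ along $\wt M$. For any adapted pair and any $\epsilon>0$, there is a neighborhood of $\wt M$ in which
\begin{equation}\label{small}
|P_jw|\le\epsilon|w|\quad\text{on }D_j,\qquad j=1,\dots,g.
\end{equation}
One neighborhood can be used for a whole path of adapted pairs.
\end{prop}

\begin{proof}
The coranks and the inclusions follow from Lemma \ref{divisors} and \eqref{nested}. Consider a sequence $y_k\to y\in\wt M$ in $D_j$. After passing to a subsequence, the contraction $c$ and the subcurve $S=c^{-1}(S_j(y_k))\subset C_y$ are independent of $k$. Then $S$ is a ghost of genus $j$, and the nodes joining it to the rest of $C_y$ are not smoothed. Divisibility at $y$ persists at nearby points, so $S_j(y)\subset S$ by \eqref{contract}. Hence $K(y,S)=K_j(y)$ by \eqref{nested}.

Case (1) of Lemma \ref{limit} now shows that $K_j$ is closed in $W|_{\wt M\cap D_j}$. As its rank is constant, it is a subbundle. Case (2) shows that every limit of the unit vectors $w(y_k)/|w(y_k)|$ lies in $K_j(y)$, which is $\ker P_j(y)$ for every adapted pair. The remaining assertions follow by compactness of $\wt M$ and of $\wt M\times[0,1]$.
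\end{proof}

\section{Reduced Gromov--Witten Invariants}\label{sec5}

\subsection{The class of the main stratum}

Choose a chart from Theorem \ref{HS} and an adapted pair for the flag of Proposition \ref{flag}. Shrink the chart so that \eqref{small} holds with some $\epsilon<\frac12$. Subsection \ref{twist} gives a bundle and a map
\[
\wt E=\wt W\oplus V,\qquad\varphi:\wt E\to E,
\]
where $\varphi$ is the identity on $V$. Choose metrics on $\wt W$ and $V$, and let $\varphi^*$ be the adjoint of $\varphi$.

\emph{The section $\varphi^*s$ of $\wt E$ vanishes exactly on $\wt M$.} This is clear off the divisors. Suppose $\varphi^*s$ vanishes at a point of a divisor, and let $j$ be as in \eqref{image}. Then $s_V=0$ and $w\perp\ker P_j$. So $w=P_jw$, and \eqref{small} forces $w=0$.

\begin{defn}\label{def-red}
If $\omega(A)>0$, the \textbf{reduced class} is
\[
[\Mbar_{g,n}(X,J,A)]^{\rm red}:=\ev_*\,p_*\,[\wt E,\varphi^*s].
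\]
If $\omega(A)\le0$, every stable map is constant, so its whole domain is a ghost. In this case the reduced class is the ordinary class for $g=0$ and is zero for $g>0$.
\end{defn}

Since $\wt E$ and $E$ have the same rank, the class has the virtual dimension. Call a section of $E$ over $\wt T$ \textbf{admissible} if it has the form $\varphi\sigma$. The next proposition is the precise form of Theorem \ref{main}(3).

\begin{prop}\label{stratum}
\begin{enumerate}
\item Let $y\in\wt M$ and let $Z$ be the union of all ghost components of $C_y$. Then $\im\varphi_y$ is the kernel of the surjection $E_y\to H^1(Z,u_y^*TX)$.
\item There are admissible sections with $|\varphi\sigma-s|<2\epsilon|s|$ outside any given neighborhood of $\wt M$. Whenever $|\varphi\sigma-s|<|s|$ outside a compact set, the reduced class equals $\ev_*p_*[\wt E,\sigma]$.
\item After shrinking the chart, there are a complex representation $R$ of $G$ and a surjective bundle map $\mu:\wt T\times R\to\wt E$. For $\sigma$ as in (2), consider the zeroes with smooth domain of the admissible family $\varphi(\sigma+\mu(b))$, namely
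\[
\mc Z^\circ=\{(y,b)\in T^\circ\times R\mid\varphi(\sigma(y)+\mu(y,b))=0\}.
\]
This set is a manifold, and its closure $\mc Z$ in $\wt T\times R$ is a pseudomanifold. The reduced class is the pushforward of the class $[\mc Z\times R,b]$ of the fibre of $b:\mc Z\to R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $j=g(Z)$, with $g(\emptyset)=0$. A subcurve of genus larger than $j$ has an effective component, so $\rho_{j+1}=1$ and $y\notin D_i$ for $i>j$. This settles the case $j=0$. If $j>0$, then $\tau_Z\mid\rho_j$, so $y\in D_j$. Now $K_j(y)=K(y,Z)$ by \eqref{nested}, and \eqref{image} applies.

(2) By \eqref{image} and \eqref{small}, the inequality $|\varphi\sigma-s|<2\epsilon|s|$ has a solution at each point outside $\wt M$. It is open and convex in $\sigma$. Patch local solutions, average over $G$, and cut off near $\wt M$. Next, $|\varphi\sigma-s|<|s|$ implies $\operatorname{Re}\langle\sigma,\varphi^*s\rangle>0$. So the zeroes of the linear homotopy from $\sigma$ to $\varphi^*s$ stay in a compact set.

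(3) An equivariant bundle over a compact space is a quotient of a trivial one \cite[Proposition 2.4]{S}, which gives $\mu$. The set $\{\sigma+\mu(b)=0\}$ is an affine bundle over $\wt T$ whose restriction to $T^\circ$ is $\mc Z^\circ$. So it equals $\mc Z$ and is a pseudomanifold. Apply Lemma \ref{euler}(2) to each of the two components of the section $(\sigma+\mu(b),b)$ of $\wt E\oplus R$ over $\wt T\times R$.
\end{proof}

\subsection{Comparing choices}

We prove Theorem \ref{main}(1). For $A=0$ it follows from the invariance of the ordinary class, so assume $A\neq0$. If $\omega(A)\le0$, the moduli space is empty for every tame $J$.

\subsubsection{Adapted pairs and metrics}

Fix the chart. By Lemma \ref{adapted}, any two choices are joined by a path. Twisting over $\wt T\times[0,1]$ gives a homotopy of the pairs $(\wt E,\varphi^*s)$. By Proposition \ref{flag}, its zero set is $\wt M\times[0,1]$ after shrinking. So the class is unchanged.

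\subsubsection{Charts}

By symmetry it suffices to compare the doubly thickened chart of Theorem \ref{HS}(1) with the chart indexed by $0$. Over $\wt M\cap D_j$, the summand $W_0$ surjects onto $W/K_j$. Hence the sets
\[
N_j=\{\beta\in\Hom(W_1,W_0)\mid(\beta e,e)\in K_j\text{ for all }e\in W_1\}
\]
are nested affine bundles. Lemma \ref{extend} and averaging give an equivariant $\beta$ over $\wt T$ which lies in all of them. Change the splitting of $W$ by $(e_0,e_1)\mapsto(e_0-\beta e_1,e_1)$. Then
\[
K_j=(K_j\cap W_0)\oplus W_1,\qquad s=(s_0',s_1),\qquad s_0'=s_0\ \text{ on }s_1^{-1}(0).
\]
Choose an adapted pair $(h_0,\Theta_0)$ for the flag $K_j\cap W_0$ in $W_0$. Extend it to $W$ by making $W_1$ orthogonal to $W_0$ and letting $\Theta$ act on $W_1$ by the scalar $-1-|\Theta_0|$. Then every $P_j$ vanishes on $W_1$. With direct sum metrics we get
\[
\wt E=\wt E_0\oplus E_1,\qquad\varphi^*s=(\varphi_0^*s_0',s_1).
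\]
The blowup commutes with submersions, so $\wt T=T\times_{B_0}\wt B_0$. Thus $s_1^{-1}(0)\subset\wt T$ is a principal $G_1$-bundle over $\wt T_0$. On it, the divisors and the flag in $W_0$ are pulled back from $\wt T_0$, and the adapted pair and the metrics descend. Lemma \ref{euler}(2) now identifies $[\wt E,\varphi^*s]$ with $[\wt E_0,\varphi_0^*s_0]$.

\subsubsection{Symplectic deformation invariance}

Join two $\omega$-tame structures by a path $J_t$ and take a family of charts as in Theorem \ref{HS}(2). The construction applies to its total space. The only change is that $J(u_k)$ becomes $J_{t_k}(u_k)$ in \eqref{xi}, and this still converges uniformly to $i$. Extend all data constantly to $t\le0$ and $t\ge1$. By Lemma \ref{euler}(2), the class for $J_a$ is the pushforward of $[\wt E\oplus\R,(\varphi^*s,t-a)]$. As $a$ runs through $[0,1]$, these sections form a homotopy whose zeroes stay in a compact set. So the class is independent of $J$.

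Finally, a structure $J$ tamed by $\omega$ is tamed by all nearby symplectic forms. For these forms the charts and the ghost components are the same. Hence the class is locally constant along any path of symplectic forms. \qed

\subsection{Genus zero case}

Suppose no map in $\mf M$ has a ghost subcurve of positive genus, as is the case when $g=0$. By Lemma \ref{divisors}, no $D_j$ meets $\wt M$. So $\varphi$ is the identity of $E$ near $\wt M$, and Lemma \ref{euler}(1) gives $p_*[\wt E,\varphi^*s]=[E,s]$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Ghosts on embedded spheres}

We end by checking that the class discards the basic degenerate contribution. The residue computation below is of the kind used in \cite{Z1,HL,DW,ES1}.

\begin{prop}\label{spheres}
Let $J$ be integrable and $g\ge1$. Let $\mf N\subset\mf M$ be open and closed. Suppose that each map in $\mf N$ has exactly one effective component, and that this component is an embedded smooth rational curve. Then $\mf N$ contributes zero to the reduced class.
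\end{prop}

For example, all reduced classes of degree one and positive genus of a smooth projective variety vanish. By contrast, the ordinary invariant of degree one and genus one of the quintic threefold is $2875/12$, by the formula of \cite{P}.

\begin{proof}
Shrink the chart so that $\mf N=\mf M$. Let $y\in\wt M$, with effective component $\Sigma$. Each connected component $Z_i$ of the ghost part meets $\Sigma$ once, so the ghost part has genus $g$ and $y\in D_g$. We may therefore assume that $P=P_g$ is defined on all of $\wt T$. Put $\rho=\rho_g=f_g$ and $Q=\im P$. By Serre duality, $Q_y\cong\bigoplus_i\Hom(H^0(\omega_{Z_i}),T_{u(Z_i)}X)$.

\smallskip
\emph{Step 1: differentials.} Cut $C_y$ at its separating nodes, and call the pieces of positive genus \emph{cores}. The other pieces are smooth rational curves, and $H^0(\omega_{C_y})$ is the direct sum of the $H^0(\omega_S)$ over the cores. For a core $S$, let $\nu_1,\dots,\nu_l$ be the separating nodes on the way from $\Sigma$ to $S$, and put $t(S)=t_{\nu_1}\cdots t_{\nu_l}$. Call $S$ \emph{leading} if $t(S)$ divides $t(S')$ for all cores $S'$. Only rational pieces lie between $\Sigma$ and a leading core. A subcurve has genus $g$ if and only if it contains all cores. Hence $\rho=t(S)$, up to a unit, for every leading $S$.

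Choose $g$ loops in the smooth parts of the cores whose periods identify $H^0(\omega_{C_y})$ with $\C^g$. Extend $\alpha\in H^0(\omega_S)$ to the nearby fibres with constant periods. Over $\{t_{\nu_a}=0\}$, the extension vanishes on the side of $\nu_a$ containing $\Sigma$, because its periods there vanish. These sides are distinct divisors in the manifold $\mc C$. Write $xz=t_{\nu_a}$ near $\nu_a$, with $x$ the coordinate on the side of $\Sigma$. Then
\[
\alpha=t_{\nu_a}\cdots t_{\nu_l}\,h_a\,\frac{dx}{x^2}=-\,t_{\nu_{a+1}}\cdots t_{\nu_l}\,h_a\,dz
\]
with $h_a$ holomorphic. Suppose the piece just before $\nu_a$ is rational. On it, $\alpha/(t_{\nu_a}\cdots t_{\nu_l})$ has at most a double pole at $\nu_a$ and simple poles at the other nodes. All residues vanish, since these nodes separate. So this form is a multiple of $d\zeta$, where $\zeta$ is a coordinate on the piece with its pole at $\nu_a$. For $a>1$ it follows that $h_{a-1}(\nu_{a-1})\ne0$ if and only if $h_a(\nu_a)\neq0$.

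The extended differentials form a frame of the Hodge bundle. Hence $\alpha/\rho$ is continuous near $\Sigma\setminus\{\text{nodes}\}$ for every local section $\alpha$, and its restriction to $\Sigma$ depends only on $\alpha|_{C_y}$. For $\alpha\in H^0(\omega_S)$ this restriction is $c(\alpha)\,dx/x^2$, in a global coordinate $x$ on $\Sigma$ vanishing at $\nu_1$. Moreover $c(\alpha)\ne0$ if and only if $S$ is leading and $\alpha(\nu_l)\ne0$.

\smallskip
\emph{Step 2: the leading term of $Pw$.} Define $\kappa(y)\in Q_y$ by $\alpha\mapsto-2\pi i\,c(\alpha)\,\partial_xu(\nu_1)$. It scales inversely to the generator $\rho$, so $\kappa$ is an equivariant section of $Q(-D_g)$ over $\wt M$. It is nowhere zero, because $\partial_xu\ne0$ and the dualizing sheaf of a core has no base point. If $y\in D_j$ with $j<g$, then $S_j(y)$ omits every component $v$ with $\tau_v=\rho$ up to a unit. In particular it omits the component through $\nu_l$ of each leading core. So $\kappa(y)$ vanishes on $H^0(\omega_{S_j(y)})$, which means $P_j\kappa(y)=0$.

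Fix holomorphic coordinates on $X$ near $u(Z_i)$. A small circle in $\Sigma$ around $Z_i\cap\Sigma$ cuts off a region $N$ near $Z_i$ in each nearby curve. For the extension of $\alpha\in H^0(\omega_{Z_i})$ put
\[
\ell_\alpha(e)=\int_N\alpha\wedge\lambda(e),\qquad k_\alpha=-\oint_{\partial N}u\,\frac\alpha\rho.
\]
Both are continuous near $y$, by the proof of \eqref{pairing} and by Step 1. Since $\dbar u=\lambda(w)$ in these coordinates, Stokes' theorem gives $\ell_\alpha(w)=\rho k_\alpha$. Over $\wt M$, the $\ell_\alpha$ vanish on $\ker P$ and give coordinates on $Q$, and the residue theorem gives $\ell_\alpha(\kappa)=k_\alpha$. So $\kappa$ is continuous, and we extend it equivariantly to a neighborhood of $\wt M$. In the identity
\[
\ell_\alpha(Pw-\rho\kappa)=\rho\,(k_\alpha-\ell_\alpha(\kappa))-\ell_\alpha((1-P)w),
\]
both $k_\alpha-\ell_\alpha(\kappa)$ and $\ell_\alpha\circ(1-P)$ vanish on $\wt M$. After shrinking the chart we therefore have
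\[
|Pw-\rho\kappa|\le\tfrac18(|\rho\kappa|+|w|),\qquad\text{and hence}\qquad|\rho\kappa|\le\tfrac97|w|.
\]

\smallskip
\emph{Step 3: a section without zeroes.} We have $\wt W=\ker P\oplus\wt Q$. On $\wt Q$, the map $\varphi$ is $\rho\psi$ for a bundle map $\psi:\wt Q\to Q(-D_g)$. By Step 2, $\kappa$ lies in the image of $\psi$ at each point of $\wt M$. A partition of unity and averaging give a section $\sigma''$ of $\wt Q$ with $|\psi\sigma''-\kappa|<\frac18|\kappa|$ near $\wt M$. Then $\sigma=((1-P)w,\sigma'',s_V)$ vanishes nowhere, and
\[
|\varphi\sigma-s|\le\tfrac14|\rho\kappa|+\tfrac18|w|\le\tfrac12|s|.
\]
By Proposition \ref{stratum}(2), the class is zero.
\end{proof}

\end{document}
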